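\documentclass[a4paper,12pt]{article}

\usepackage[top=1in,left=1in,right=1in,bottom=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bfseries A real-variable proof of an off-diagonal estimate
for L\'evy transition densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Knopova--Schilling estimate
$p_t(x)\leq e^{-D_t^2(x)}p_t(0)$ for symmetric L\'evy processes with
exponential moments. In place of analytic continuation, contour integration
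and Fourier inversion we use the compound Poisson formula and the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Off-diagonal bounds for heat kernels are commonly derived from on-diagonal
bounds by inserting an exponential weight. Davies \cite{Da} developed this
method for diffusions, and Carlen, Kusuoka and Stroock \cite{CKS} carried it
over to symmetric Markov processes with jumps. For symmetric pure jump L\'evy
processes with exponential moments, Knopova and Schilling
\cite[Theorem~6]{KS} found the bound
\[
    p_t(x)\leq e^{-D_t^2(x)}\,p_t(0),
\]
where $D_t^2$ is the large deviation rate function of the process at time $t$.
It involves no unspecified constants and no hypothesis on the decay of
$p_t(0)$. Sztonyk \cite[Lemma~4.2]{Sz} applied it to processes with bounded
jumps.

The proof in \cite{KS} writes $p_t$ as a Fourier integral, continues the
integrand to $\mathbb{C}^n$, moves the domain of integration by the
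Cauchy--Poincar\'e theorem, and checks that the boundary terms vanish. The
later estimates of Knopova and Kulik \cite[Lemma~3.6]{KK} and of Knopova
\cite{Kn} also rest on complex analysis.

Our aim is to prove the bound by convolving positive measures. The idea is as
follows. If a symmetric L\'evy measure $\nu$ is multiplied by $e^{\xi\cdot y}$
and then symmetrized, the result is $\cosh(\xi\cdot y)\,\nu(dy)$, which is
$\nu$ plus a \emph{finite positive} measure. Thus we have only added
independent compound Poisson jumps to the process, and this cannot increase
the supremum of its density. The Cauchy--Schwarz inequality then removes the
symmetrization. We need neither the behaviour of the characteristic exponent
at infinity nor any theorem on the exponential moments of L\'evy processes.

The tools are classical. Exponential tilting of compound Poisson laws is due
to Esscher \cite{Es}; see Bobkov and G\"otze \cite{BG} for its history and its
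use in estimating densities of sums. Passing from a weighted $L_2$ bound at
time $t/2$ to a pointwise bound at time $t$ is a standard step for heat
kernels, see Grigor'yan \cite{Gr}. The inequality $\cosh\geq 1$ is already
decisive in \cite{KS}, where it is applied on the Fourier side. What we add is
its use in the form of Lemma~\ref{lem}; we are not aware of an earlier proof
of the estimate along these lines.

Section~\ref{sec-pre} fixes the setting and lists the facts about convolutions
that we use. The estimate, Theorem~\ref{main}, is stated and proved in
Section~\ref{sec-off}.

\bigskip\noindent
\textbf{Notation.}
Measures are positive Borel measures on $\rn$, and $\|\rho\|$ is the total
mass of $\rho$. For $\xi\in\rn$, a measure $\rho$ and a function $f$ we put
\[
    \rho^\xi(dy):=e^{\xi\cdot y}\rho(dy),\qquad
    f^\xi(y):=e^{\xi\cdot y}f(y),\qquad
    \check f(y):=f(-y).
\]

\section{Preliminary results}\label{sec-pre}

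As in \cite{KS}, $(X_t)_{t\geq0}$ is a symmetric L\'evy process in $\rn$
without Gaussian part. Thus
\[
    \Ee e^{i\xi\cdot X_t}=e^{-t\psi(\xi)},\qquad
    \psi(\xi)=\int_\rn\big(1-\cos(\xi\cdot y)\big)\,\nu(dy),
\]
where $\nu$ is a symmetric measure with $\nu(\{0\})=0$ and
$\int(1\wedge|y|^2)\,\nu(dy)<\infty$. We denote the law of $X_t$ by $\mu_t$.

For a measure $\rho$ let $\Exp(\rho):=\sum_{j\geq0}\rho^{*j}/j!$. This measure
has mass $e^{\|\rho\|}$ and increases with $\rho$. The binomial theorem and
the identity $(\rho*\sigma)^\xi=\rho^\xi*\sigma^\xi$ give
\begin{equation}\label{rules}
    \Exp(\rho+\sigma)=\Exp(\rho)*\Exp(\sigma),\qquad
    \Exp(\rho)^\xi=\Exp(\rho^\xi).
\end{equation}
Let $\nu_k$ be the restriction of $\nu$ to $\{|y|>1/k\}$. The compound Poisson
law
\begin{equation}\label{cp}
    \mu_{t,k}:=e^{-t\|\nu_k\|}\Exp(t\nu_k)
\end{equation}
has the characteristic exponent $t\int(1-\cos(\xi\cdot y))\,\nu_k(dy)$, which
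increases to $t\psi(\xi)$. Hence $\mu_{t,k}\to\mu_t$ weakly as $k\to\infty$,
by L\'evy's continuity theorem.

For Borel functions $f,g\geq0$ the convolution $f*g$ is defined at every
point, with values in $[0,\infty]$. It is lower semicontinuous: truncating $f$
and $g$ exhibits it as an increasing limit of convolutions of $L_2$ functions,
and these are continuous. So a continuous upper bound for $f*g$ which holds
almost everywhere holds everywhere. The Cauchy--Schwarz inequality reads
\begin{equation}\label{cs}
    f*f(x)\leq\|f\|_{L_2}^2=f*\check f(0),\qquad x\in\rn.
\end{equation}

Suppose that every $\mu_t$, $t>0$, has a density. A pointwise estimate
requires a choice of version, and we take for $p_t$ the convolution square of
any density of $\mu_{t/2}$. Then $p_t$ is even, and by \eqref{cs}
\begin{equation}\label{ck}
    p_t(x)=p_{t/2}*p_{t/2}(x)\leq p_t(0),\qquad x\in\rn.
\end{equation}
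If $\mu_t$ has a continuous density $h$, for example if the Fourier integral
used in \cite{KS} converges absolutely, then $p_t=h$. Indeed,
$\|p_{t/2}\|_{L_2}^2=p_t(0)\leq h(0)<\infty$, so $p_t$ is continuous as well.

\section{The off-diagonal estimate for the transition density}\label{sec-off}

In this section we work under the moment condition of \cite{KS},
\begin{equation}\tag{\bfseries A1}\label{A1}
    \int_{|y|\geq1}e^{\xi\cdot y}\,\nu(dy)<\infty
    \quad\text{for all }\xi\in\rn.
\end{equation}
Since $\cosh(\xi\cdot y)-1=O(|y|^2)$ as $y\to0$, it makes the positive measure
\[
    m_\xi(dy):=\big(\cosh(\xi\cdot y)-1\big)\,\nu(dy)
\]
finite. In the notation of \cite{KS}, put $w(\xi):=-\|m_\xi\|$ and
\begin{equation}\label{D}
    v_t(\xi,x):=-\xi\cdot x-t\,w(\xi),\qquad
    D_t^2(x):=-\min_{\xi\in\rn}v_t(\xi,x).
\end{equation}
The minimum exists if $X_t$ has a density. In that case $\nu$ is not carried
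by a proper subspace, so the finite convex function $-w$ satisfies
$-w(\xi)\geq\frac12\int(\xi\cdot y)^2\,\nu(dy)\geq c|\xi|^2$ for some $c>0$.

\begin{theorem}[Knopova and Schilling]\label{main}
If $X_t$ has a density for every $t>0$ and \eqref{A1} holds, then
\[
    p_t(x)\leq e^{-D_t^2(x)}\,p_t(0)
    \quad\text{for all}\quad x\in\rn,\ t>0.
\]
\end{theorem}

The proof rests on the following comparison, in which two opposite tilts are
convolved with each other.

\begin{lemma}\label{lem}
Under \eqref{A1} we have
$\mu_s^{\xi}*\mu_s^{-\xi}\leq\mu_{2s}*\Exp(2s\,m_\xi)$
for all $s>0$ and $\xi\in\rn$.
\end{lemma}

\begin{proof}
We have
$\nu_k^\xi+\nu_k^{-\xi}=2\cosh(\xi\cdot y)\,\nu_k\leq2\nu_k+2m_\xi$.
By \eqref{rules} and \eqref{cp},
\[
    \mu_{s,k}^\xi*\mu_{s,k}^{-\xi}
    =e^{-2s\|\nu_k\|}\Exp\big(s\nu_k^\xi+s\nu_k^{-\xi}\big)
    \leq\mu_{2s,k}*\rho,
    \qquad\rho:=\Exp(2s\,m_\xi).
\]
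Thus, for every bounded continuous $u\geq0$,
\[
    \iint u(y+z)\,e^{\xi\cdot(y-z)}\,\mu_{s,k}(dy)\,\mu_{s,k}(dz)
    \leq\iint u(y+z)\,\mu_{2s,k}(dy)\,\rho(dz).
\]
Replace $e^{\xi\cdot(y-z)}$ by $e^{\xi\cdot(y-z)}\wedge N$, so that both
integrands are bounded and continuous. The claim follows on letting first
$k\to\infty$, by weak convergence, and then $N\to\infty$, by monotone
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may suppose that $p_t(0)<\infty$. Fix $\xi\in\rn$ and let
$q:=p_{t/2}^{\,\xi}$. Since $p_{t/2}$ is even, $\check q=p_{t/2}^{-\xi}$.
Lemma~\ref{lem} with $s=t/2$, followed by \eqref{ck}, gives
\[
    q*\check q\;\leq\;p_t*\Exp(t\,m_\xi)\;\leq\;e^{t\|m_\xi\|}\,p_t(0)
\]
almost everywhere. By lower semicontinuity the resulting bound for
$q*\check q$ holds at the origin, too. Now \eqref{ck} and \eqref{cs} yield,
for every $x\in\rn$,
\begin{equation}\label{final}
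    e^{\xi\cdot x}p_t(x)=q*q(x)\leq q*\check q(0)\leq e^{-tw(\xi)}\,p_t(0).
\end{equation}
This says that $p_t(x)\leq e^{v_t(\xi,x)}p_t(0)$, and we minimize over $\xi$.
\end{proof}

We close with two remarks, neither of which is needed above.

\begin{remark}
On the Fourier side, Lemma~\ref{lem} corresponds to the inequality
$\Re w(\xi+i\eta)\geq w(\xi)+\psi(\eta)$ for the analytic extension of $w$,
which is used in \cite{KS}. When $e^{-t\psi}\in L_1$, one can also get
\eqref{final} from this inequality without moving a contour, by applying
Fourier inversion to $p_t^{\,\xi}$. That variant still requires the theorem
that \eqref{A1} implies $\Ee e^{\xi\cdot X_t}<\infty$ and
$\Ee e^{z\cdot X_t}=e^{-tw(z)}$ for $z\in\mathbb{C}^n$, see
\cite[Theorem~25.17]{Sa}. In our proof all integrands are nonnegative and only
an inequality is passed to the limit, so no moments of $X_t$ have to be known
in advance.
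\end{remark}

\begin{remark}
To prove \eqref{final} for a given $\xi$ we used only $\|m_\xi\|<\infty$ for
this $\xi$. A Gaussian part may be allowed as well. The centred normal law
$\gamma_s$ with covariance $sQ$ satisfies
$\gamma_s^{\pm\xi}=e^{s\,\xi\cdot Q\xi/2}\,\gamma_s*\delta_{\pm sQ\xi}$, whence
$\gamma_s^\xi*\gamma_s^{-\xi}=e^{s\,\xi\cdot Q\xi}\,\gamma_{2s}$. Convolving
this with the inequality of Lemma~\ref{lem}, we obtain \eqref{final} for every
symmetric L\'evy process with densities, with $w(\xi)$ replaced by
$w(\xi)-\frac12\,\xi\cdot Q\xi$. For Brownian motion and $\xi=x/t$ it becomes
an equality.
\end{remark}

\end{document}
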